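# Joint current distributions and corrections to local equilibrium for an integrable asymmetric fragmentation process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a discrete-time fragmentation process and its continuous-time limit, the totally asymmetric simple exclusion process, started from a step. At any finite time the joint distribution of the currents across arbitrarily many bonds is shown to be a linear differential operator applied to the distribution of a single current, which is the largest-eigenvalue law of a Jacobi or Laguerre ensemble. For large times we expand the joint law of the current and the surrounding configuration to all orders in $t^{-1/3}$. This yields the $t^{-2/3}$ correction to the mean of every local observable and proves the density correction predicted by Rákos and Schütz. Dependence on the ordering of the particles first appears at order $1/t$, where it is described by two non-colliding random walks.

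## 1. Introduction

Driven lattice gases are among the few nonequilibrium systems whose fluctuations can be followed exactly in time. Johansson [1] expressed the current of the totally asymmetric simple exclusion process (TASEP) with a step initial state through a random matrix ensemble. Rákos and Schütz [2] recovered his formula from the Bethe ansatz and extended it to a fragmentation process due to Priezzhev [3]. In both models the rescaled current across one bond converges to the Tracy–Widom distribution $F=F_{\rm GUE}$ [4].

The fragmentation process has occupation numbers $\eta_y\in\{0,1\}$, $y\in\mathbb Z$, and a parameter $0<p<1$. In one time step a cluster of $k$ adjacent particles moves its front $k'$ particles one site to the right. The probability of this is $p^{k'}(1-p)$ for $0\le k'<k$, and $p^k$ for $k'=k$. The limit $p\to0$ with rescaled time is the TASEP. The Bernoulli measure $\nu_\rho$ is stationary, with current

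$$
j(\rho)=\frac{p\rho(1-\rho)}{1-p\rho}\quad\text{(fragmentation)},\qquad j(\rho)=\rho(1-\rho)\quad\text{(TASEP)}. \tag{1}
$$

Initially the sites $y\le0$ are occupied and all others are empty. A rarefaction fan develops, in which the density $\rho\in(0,1)$ at $v=x/t$ solves $j'(\rho)=v$. We write

$$
\chi=\rho(1-\rho),\qquad \Gamma=\tfrac12|j''(\rho)|\chi^2,\qquad c=-\int sF'(s)\,ds=1.771\ldots \tag{2}
$$

Much has been learned since Ref. [2]. Joint distributions at several points are known as Fredholm determinants, together with their scaling limits [5–7]. Finite-time corrections to the one-point law were studied by Ferrari and Frings [8] and, for the Laguerre ensemble, by Bornemann [9]. Local convergence of the TASEP to $\nu_\rho$ goes back to Rost [10], and a quantitative version for last passage percolation is in [11]. Tracy and Widom [12] found the leading asymptotics of the probability that a given particle begins a block of given length.

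These works do not determine the corrections to local equilibrium. For the TASEP density a $t^{-2/3}$ correction was obtained in [2] by formally differentiating the asymptotic mean height, and we know of no proof. Here we establish three results for both models.

1. The hierarchy of joint current distributions closes exactly. Each of them is a linear combination of derivatives of one random matrix distribution, Eqs. (6) and (12).
2. The joint law of the current and any local configuration has a complete asymptotic expansion in total variation, Eq. (17). The limit theorem of [2] is a marginal of its first term.
3. The $t^{-2/3}$ correction to the mean of every local observable is given by Eq. (22). For observables whose Bernoulli mean vanishes at all densities, the leading term is of order $1/t$ and is given by Eq. (26).

Sec. 2 derives the exact result for the TASEP. Sec. 3 does the same for the fragmentation process and then treats the asymptotics of both models. Sec. 4 contains the conclusions. The appendices prove the properties of the auxiliary functions.

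## 2. Continuous time TASEP

### 2.1 Known results

#### 2.1.1 Current fluctuations

Particle $i$ starts at site $1-i$ and has made $\lambda_i$ hops by time $t$. Let $J(x,t)$ be the number of particles to the right of site $x$. Up to its initial value, this is the integrated current across bond $x$, which joins sites $x$ and $x+1$. One has $J(x,t)\ge n$ exactly when $\lambda_n\ge x+n$.

For integers $m\ge\mu_1\ge\dots\ge\mu_n\ge0$ define

$$
P(\mu,t)=\text{Prob}[\lambda_1\ge\mu_1,\dots,\lambda_n\ge\mu_n]. \tag{3}
$$

Every joint distribution $\text{Prob}[J(x_k,t)\ge n_k\text{ for all }k]$ has this form. The diagram $\mu$ is the union of the rectangles with $n_k$ rows of length $x_k+n_k$.

For the rectangle $\mu_1=\dots=\mu_n=m$ we write $P(m,n,t)$. This function is symmetric in $m$ and $n$. For $m\ge n$ it is the probability that all $n$ eigenvalues of the Laguerre unitary ensemble with weight $y^{m-n}e^{-y}$ lie below $t$ [1].

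#### 2.1.2 Bethe ansatz

All contour integrals include a factor $(2\pi\mathrm i)^{-1}$ per variable. Unless stated otherwise they run counterclockwise over a large circle. After the substitution $z=1/(1-u)$, the determinant solution of the master equation [13] reads

$$
\text{Prob}[\lambda_1,\dots,\lambda_n]=\det\Big[-\oint du\,\phi(u)\,u^{i-l}(1-u)^{-\lambda_i-1}\Big]_{i,l=1}^n,\qquad \phi(u)=e^{-tu}. \tag{4}
$$

Sum over $\mu_i\le\lambda_i\le\lambda_{i-1}$ in the order $i=n,\dots,2$, and then over $\lambda_1\ge\mu_1$. In each geometric sum the upper limit contributes a copy of row $i-1$, or zero if $i=1$. This gives the known formula (see e.g. [14])

$$
P(\mu,t)=\det\Big[\oint du\,\phi(u)\,u^{i-l-1}(1-u)^{-\mu_i}\Big]_{i,l=1}^n. \tag{5}
$$

### 2.2 Calculation

Let $b_i=m-\mu_i$, and let $d=\sum_i b_i$ be the number of boxes missing from the rectangle. We prove that for all $t>0$

$$
\boxed{\;P(\mu,t)=\sum_{k=0}^{\min(d,n)}C_k\,\partial_t^kP(m,n,t).\;} \tag{6}
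$$

The $C_k$ are polynomials in $m$ and $1/t$ produced by a finite recursion. If the shape of the missing boxes is fixed and $n\ge d$, they are also polynomials in $n$.

For a symmetric polynomial $S$ define

$$
\langle S\rangle_{m,n}=\frac{(-1)^{n(n-1)/2}}{n!}\oint d^nu\,\prod_i\Omega(u_i)\prod_{i<l}(u_i-u_l)^2\,S(u),\qquad \Omega(u)=\frac{\phi(u)}{u^n(1-u)^m}. \tag{7}
$$

Andréief's identity turns (5) into

$$
P(\mu,t)=\langle S_\mu\rangle,\qquad S_\mu=\frac{\det[f_i(u_l)]}{\det[u_l^{i-1}]},\qquad f_i(u)=u^{i-1}(1-u)^{b_i}. \tag{8}
$$

In particular $P(m,n,t)=\langle1\rangle$. The polynomial $S_\mu$ has degree at most $d$. It is of Grothendieck type [15] and depends only on the shape of the missing boxes (Appendix C).

We reduce $\langle S_\mu\rangle$ by Aomoto's method of integration by parts [16,17]. For polynomials $\xi$ and $\Phi_i$,

$$
\Big\langle\sum_i\Big[\partial_{u_i}\big(\xi(u_i)\Phi_i\big)+\xi(u_i)\Phi_i\Big(\frac{\Omega'(u_i)}{\Omega(u_i)}+\sum_{l\ne i}\frac2{u_i-u_l}\Big)\Big]\Big\rangle=0. \tag{9}
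$$

Let $M_\kappa$ be a monomial symmetric polynomial whose largest exponent $k\ge2$ occurs $a$ times. Remove one exponent $k$ from $\kappa$, and let $\Phi_i$ be the resulting monomial symmetric polynomial in the variables other than $u_i$. With $\xi=u^{k-1}(1-u)$ the bracket in (9) is a symmetric polynomial. Its part of highest degree comes from $\phi'/\phi=-t$ and equals $taM_\kappa$.

So $\langle M_\kappa\rangle$ is a combination of averages of lower degree. By induction, $\langle S_\mu\rangle$ is a combination of the averages of the elementary symmetric polynomials $e_a$ with $a\le\min(d,n)$. The coefficients are polynomial in $n$, since $n$ enters only through $\Omega'/\Omega$ and through counting the indices $i,l$.

It remains to treat $e_a$. For $a\ge2$ let $\Phi_i$ be $e_{a-2}$ of the variables other than $u_i$, and put $M=M_{(2,1^{a-2})}$. Comparing monomials gives, for $r=0,1,2$ respectively,

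$$
\begin{aligned}
\sum_iu_i^r\Phi_i&=(n-a+2)e_{a-2},\quad (a-1)e_{a-1},\quad M,\\
\sum_i\Phi_i\Big[(r+1)u_i^r+\sum_{l\ne i}\frac{2u_i^{r+1}}{u_i-u_l}\Big]&=(n-a+2)^2e_{a-2},\quad (a-1)(2n-a+2)e_{a-1},\quad (2n+1)M+a(a-1)e_a .
\end{aligned} \tag{10}
$$

Put $x=m-n$. Then (9) with $\xi=u(1-u)$ becomes

$$
t\langle M\rangle=(a-1)(t-x-a+2)\langle e_{a-1}\rangle+(a-2)(n-a+2)\langle e_{a-2}\rangle .
$$

Also $-\partial_t\langle e_{a-1}\rangle=\langle e_1e_{a-1}\rangle=a\langle e_a\rangle+\langle M\rangle$, where $M=0$ for $a=1$. Hence the numbers $B_a=(-1)^a\langle e_a\rangle$ satisfy

$$
aB_a=\partial_tB_{a-1}+\frac{(a-1)(t-x-a+2)}tB_{a-1}-\frac{(a-2)(n-a+2)}tB_{a-2}, \tag{11}
$$

with $B_0=P(m,n,t)$ and $B_{-1}=0$. Thus $B_a$ is a differential operator of order $a$ applied to $B_0$. This proves (6).

The $B_a$ have a direct meaning. If the last $a$ rows of $\mu$ each lack one box, expanding the determinant in (8) gives $S_\mu=\sum_{k\le a}(-1)^ke_k$. So for $a\ge1$, $B_a$ is the probability that particle $n$ is at site $x$, that the sites $x,\dots,x+a-1$ are occupied, and that site $x+a$ is empty.

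## 3. The discrete-time fragmentation process

### 3.1 Solution of the master equation

The Bethe ansatz determinant of Refs. [2,3] is (4) with

$$
\phi(u)=(1-pu)^t .
$$

Equations (5) and (7)–(10) therefore remain valid. We assume $t\ge m$, since no particle can make more than $t$ hops.

The Meixner sum for $P(m,n,t)$ found in [2] has a dual form [18]. For $m\ge n$ it is the probability that all $n$ eigenvalues of the Jacobi unitary ensemble with weight $y^{m-n}(1-y)^{t-m}$ on $[0,1]$ lie below $p$. The relation $P(m,n,t)=P(n,m,t+n-m)$ of [2] covers $m<n$.

### 3.2 Calculation of $P(\mu,t)$

The variable of the eigenvalue distribution is now $p$, and the analogue of (6) is

$$
\boxed{\;P(\mu,t)=\sum_{k=0}^{\min(d,n)}C_k\,\partial_p^kP(m,n,t).\;} \tag{12}
$$

The $C_k$ are rational in $m,t,p$. They are also rational in $n$ under the same conditions as before.

Put $T=t-m+n\ge n$. Take $M_\kappa$, $k\ge2$, $a$ and $\Phi_i$ as in the first step of Sec. 2.2, but now with $\xi=u^{k-1}(1-u)(1-pu)$. The bracket in (9) is again a symmetric polynomial. Its part of highest degree is $p$ times

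$$
(k+1+t-m-n)\,aM_\kappa+2\sum_{i<l}\frac{u_i^{k+1}\Phi_i-u_l^{k+1}\Phi_l}{u_i-u_l}.
$$

A term $u_l^b$ of $\Phi_i$, where $b\le k$, contributes $u_i^ku_l^b+u_i^{k-1}u_l^{b+1}+\dots+u_i^bu_l^k$ to the quotient. The extreme terms belong to $M_\kappa$, and the others are lower in dominance order.

There are $a(n-a)+\binom a2$ pairs $i<l$ which carry the exponent $k$. The total coefficient of $M_\kappa$ is therefore $pa(T+k-a)$, which is positive because $a\le n\le T$. Induction on degree and dominance order again reduces $\langle S_\mu\rangle$ to the $\langle e_a\rangle$.

For these, (9) and (10) with $\xi=u(1-u)(1-pu)$ give

$$
p\big\langle(T+1)M+a(a-1)e_a\big\rangle=(a-1)\big[pt-m+(1+p)(n-a+2)\big]\langle e_{a-1}\rangle+(a-2)(n-a+2)\langle e_{a-2}\rangle. \tag{13}
$$

Next take $\xi=u(1-u)$ and $\Phi_i=e_{a-1}(u_1,\dots,u_n)$. In this case

$$
\xi\,\Omega'/\Omega=(m+n-t)u-n-(1-p)\,\partial_p\ln\phi ,
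$$

and (9) becomes

$$
\big\langle aTe_a+(T+1)M\big\rangle=\big[a-1-(1-p)\partial_p\big]\langle e_{a-1}\rangle. \tag{14}
$$

Eliminating $M$, we obtain the closed recursion for the cluster probabilities,

$$
a(T-a+1)B_a=(1-p)\partial_pB_{a-1}+(a-1)\Big[t+n-a+1-\frac{x+a-2}p\Big]B_{a-1}-\frac{(a-2)(n-a+2)}pB_{a-2}. \tag{15}
$$

The coefficient on the left is positive for $1\le a\le n$. This proves (12).

As a check, take $m=1$ and $n=2$. The dynamics gives directly $B_1=tp(1-p)^t$ and $B_2=(1-p)^t$, in agreement with (15) for $a=2$.

### 3.3 Asymptotic form of the joint distribution

From now on we treat both models together. The parameter $p$ is fixed, and $\rho$ is defined by $j'(\rho)=x/t$. All estimates are uniform for $\rho$ in compact subsets of $(0,1)$. The symbol $O(t^{-\infty})$ means smaller than any power of $t$. Put $m=x+n$ and

$$
\bar J=tj(\rho)-x\rho,\qquad s=s_n=\frac{\bar J-n}{(\Gamma t)^{1/3}},\qquad \epsilon=\frac{\chi}{(\Gamma t)^{1/3}}. \tag{16}
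$$

Let $\omega$ be a configuration on a window of fixed length around bond $x$. We show that for every $K$

$$
\boxed{\;\sum_n\Big|\text{Prob}\big[J(x,t)=n,\ \eta=\omega\text{ on the window}\big]-\sum_{k=1}^Kt^{-k/3}\Psi_k(s_n)\Big|=O(t^{-K/3}).\;} \tag{17}
$$

Here $\Psi_1=\Gamma^{-1/3}\nu_\rho(\omega)F'$. Every $\Psi_k$ is a finite sum of terms $s^aF^{(b)}(s)$ with $b\ge1$, whose coefficients depend on $\omega$ and smoothly on $\rho$.

**Symbols.** We regard $S$ as a polynomial in the power sums $\sigma_k=\sum_iu_i^k$, and introduce shifts by $\langle R_{a,b}S\rangle_{m,n}=\langle S\rangle_{m+a,n+b}$. A *symbol* is a finite linear combination of products $R_{a,b}S$. Its *value in rank $r$* is the function of $z_1,\dots,z_r,w_1,\dots,w_r$ given by

$$
\sigma_k=\sum_{i=1}^r(z_i^k-w_i^k),\qquad R_{a,b}=\prod_{i=1}^r\frac{\varphi_{z_i}(a,b)}{\varphi_{w_i}(a,b)},\qquad \varphi_u(a,b)=\frac{u^b}{(1-u)^a}. \tag{18}
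$$

Let $\pi_k=\sum_i[(z_i-\rho)^k-(w_i-\rho)^k]$. This is itself a symbol, and we assign it degree $k$. Both $\sigma_k$ and $\ln R_{a,b}$ are linear in the $\pi_k$. So each symbol has a Taylor series $\Theta=\sum_d\Theta_d$ in the $\pi_k$, with $\Theta_d$ of degree $d$, which does not depend on $r$.

Let $I$ be the set of $n$ with $-\sqrt{\ln t}\le s_n\le\ln t$. Appendix B proves that, uniformly for $n\in I$ and to every order in $\epsilon$,

$$
\langle\Theta\rangle_{x+n,n}\sim\Big[e^V\sum_d\epsilon^d\Theta_d\Big]_s,\qquad V=\epsilon(\alpha\pi_4+\beta s\pi_2)+O(\epsilon^2). \tag{19}
$$

Here $\alpha=j'''/(12j'')-\chi'/(4\chi)$ and $\beta=\chi'/(2\chi)$, and every coefficient of $V$ is linear in the $\pi_k$.

The *Airy average* $[\,\cdot\,]_s$ is defined in Appendix A. It satisfies $[1]_s=F(s)$ and $[\pi_1]_s=-F'(s)$. It maps each polynomial without constant term to a finite sum of terms $s^aF^{(b)}(s)$ with $b\ge1$.

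By the tail bounds in Appendix A, $\langle\Theta\rangle$ equals $\Theta_0+O(t^{-\infty})$ at the lower end of $I$, and $O(t^{-\infty})$ at the upper end. The case $\Theta=1$ shows that $\text{Prob}[J(x,t)\notin I]=O(t^{-\infty})$.

**Proof of (17).** The event in (17) prescribes a value $J_y$ on each bond of the window. Its indicator is

$$
\prod_y\big(1[J(y,t)\ge J_y]-1[J(y,t)\ge J_y+1]\big).
$$

Expanding the product gives a signed sum of events of type (3). Their bounding rectangles differ from $(m,n)$ by fixed shifts, and their missing boxes have fixed shapes. By (8) the probability is $\langle\Theta^\omega\rangle_{m,n}$, for a symbol $\Theta^\omega$ which depends only on $\omega$.

Appendix C shows that in rank one

$$
\Theta^\omega=(1-q)\,\nu_{z,w}(\omega),\qquad q=R_{1,1}. \tag{20}
$$

Here $\nu_{z,w}$ is the product measure with density $z$ to the left of bond $x$ and density $w$ to the right. Since $1-q=-\pi_1/\chi+\dots$, we get $\Theta^\omega_0=0$ and $\Theta^\omega_1=-\nu_\rho(\omega)\pi_1/\chi$.

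Now (19) gives the functions $\Psi_k$. The set $I$ has $O(t^{1/3}\ln t)$ elements, so the summed remainder is negligible if we expand far enough. A term of order $k>K$ contributes $O(t^{(1-k)/3})$ to the sum. Outside $I$ both the probability and the $\Psi_k$ sum to $O(t^{-\infty})$. This proves (17).

### 3.4 Asymptotic form of the density profile and of local observables

Let $f$ be a function of the configuration in the window, and let $\hat f(\rho)$ be its mean under $\nu_\rho$. The $\Psi_k$ are Schwartz functions, so Poisson summation replaces the sums over $n$ by integrals up to $O(t^{-\infty})$. Hence there is a complete expansion

$$
\mathrm Ef\sim\hat f(\rho)+\sum_{k\ge1}\Lambda_k(f,\rho)\,t^{-k/3}, \tag{21}
$$

in which each $\Lambda_k$ is a finite linear combination of moments of $F$. We show that $\Lambda_1=0$ and that

$$
\boxed{\;\mathrm Ef=\hat f(\rho)-\frac{c\,\chi^2}{6(\Gamma t)^{2/3}}\Big[\hat f''(\rho)-\frac{\Gamma'}{\Gamma}\hat f'(\rho)\Big]+O(t^{-1}).\;} \tag{22}
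$$

Write $\mathcal S(\Theta)=\sum_{n\in I}\langle\Theta\rangle_{x+n,n}$. Then $\mathrm Ef=\mathcal S(\Theta^f)+O(t^{-\infty})$, where $\Theta^f=\sum_\omega f(\omega)\Theta^\omega$. We use three facts.

First, $\mathcal S(\Theta)=O(\epsilon^{d-1})$ if the Taylor series of $\Theta$ starts in degree $d\ge1$. This follows from (19), since the sum over $n$ becomes $(\chi/\epsilon)\int ds$.

Second, $\mathcal S((1-q)Y)=Y_0+O(t^{-\infty})$ for every symbol $Y$, because the sum telescopes.

Third, (19) and (A3), together with $4\alpha+2\beta=j'''/(3j'')$, give

$$
\mathcal S(\pi_2)=-c\chi\epsilon^2\frac{j'''}{3j''}+O(\epsilon^3),\qquad \mathcal S(\pi_3)=c\chi\epsilon^2+O(\epsilon^3). \tag{23}
$$

Apart from $\pi_2$ and $\pi_3$, every monomial of degree 1, 2 or 3 contains the factor $\pi_1$. Successive division by $1-q$ therefore gives a polynomial $Y$ in the $\pi_k$ and numbers $a_2,a_3$ with

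$$
\Theta^f=(1-q)Y+a_2\pi_2+a_3\pi_3+(\text{degree}\ge4). \tag{24}
$$

Evaluate (24) in rank one, divide by $z-w$, and let $z,w\to\rho+y$. By (20),

$$
\frac{Y_0-\hat f(\rho+y)}{\chi(\rho+y)}=2a_2y+3a_3y^2+O(y^3).
$$

Thus $Y_0=\hat f$, $a_2=-\hat f'/(2\chi)$ and $a_3=-\hat f''/(6\chi)+\hat f'\chi'/(3\chi^2)$. Applying $\mathcal S$ to (24) and using $\Gamma'/\Gamma=j'''/j''+2\chi'/\chi$ proves (22).

For the density, and for two distinct sites of the window, (22) gives

$$
\mathrm E\eta_x=\rho+\frac{c\chi^2}{6(\Gamma t)^{2/3}}\frac{\Gamma'}\Gamma+O(t^{-1}),\qquad \text{Cov}(\eta_y,\eta_{y'})=-\frac{c\chi^2}{3(\Gamma t)^{2/3}}+O(t^{-1}). \tag{25}
$$

For the fragmentation process $\Gamma=p(1-p)\chi^2/(1-p\rho)^3$. For the TASEP $\Gamma=\chi^2$, and the first formula becomes

$$
\mathrm E\eta_x=\frac{1-v}2+\frac{2^{2/3}c}{3}\,\frac{v}{(1-v^2)^{1/3}}\,t^{-2/3}+O(t^{-1}).
$$

This is the prediction of Ref. [2]. The covariance is negative, and to leading order it does not depend on the distance. The corresponding term $\hat f''$ in (22) is a time-dependent counterpart of the finite-size correction of Krug and Meakin [19].

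### 3.5 Asymptotic form of the gradient correction

Equation (22) is insensitive to the ordering of the particles. We now compare two configurations which differ by an exchange at the sites $x+1$ and $x+2$. Let $\omega_L$ and $\omega_R$ be the finite, possibly empty, configurations on either side of this pair. Then

$$
\boxed{\;\text{Prob}[\omega_L\,10\,\omega_R]-\text{Prob}[\omega_L\,01\,\omega_R]=\frac{W_L(\omega_L)\,W_R(\omega_R)}{|j''(\rho)|\,t}+O(t^{-4/3}).\;} \tag{26}
$$

To define the weights, number the $\ell$ sites of $\omega$ away from the pair and set

$$
W_{R,L}(\omega)=\nu_\rho(\omega)\sum_{\omega'\in\{0,1\}^\ell}\nu_\rho(\omega')\,D_\ell\,1[D_1,\dots,D_\ell>0],\qquad D_k=1\pm\sum_{i\le k}(\omega_i-\omega_i'), \tag{27}
$$

with the upper sign for $R$. Since $D_k$ stopped at zero is a martingale, these are probability measures. They describe one of two Bernoulli paths conditioned never to meet. Such pairs of paths are familiar from the TASEP seen from a second-class particle [20], but we do not use this connection.

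The differences in (26) span all local $f$ with $\hat f\equiv0$, because any two configurations with equal particle number are connected by exchanges.

To prove (26), let $\Theta$ be the difference of the two symbols. By (20) it vanishes in rank one. With $\delta=z-w$ and $\tau=z+w-2\rho$, the rank-one values of $\pi_1,\dots,\pi_4$ are

$$
\delta,\qquad \delta\tau,\qquad \delta(3\tau^2+\delta^2)/4,\qquad \delta\tau(\tau^2+\delta^2)/2 .
$$

These satisfy no relation in degree three or less, and exactly one in degree four. Hence the Taylor series starts with $\Theta_4=\Xi\,s_{22}$ for a number $\Xi$, where

$$
s_{22}=\tfrac1{12}\big(\pi_1^4-4\pi_1\pi_3+3\pi_2^2\big).
$$

In rank two, $s_{22}=\prod_{i,l}(z_i-w_l)$. We can therefore read off $\Xi$ from the rank-two case of (C5), which is a sum over pairs of height paths $\gamma_1<\gamma_2$.

The path with $10$ lies one unit below the path with $01$ at bond $x+1$, and agrees with it elsewhere. So all pairs cancel except those in which $\gamma_1$ carries $10$ and $\gamma_2$ passes through that upper point. Then $\gamma_2$ also carries $10$, and its gap to $\gamma_1$ equals 1 at the bonds $x$ and $x+2$. Further out the gap evolves as $D_k$ in (27), with $\omega'$ the configuration of $\gamma_2$.

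This sum is finite, so we may let all $z_i,w_l\to\rho$. If $D$ and $D'$ are the gaps at the two ends, the product of the two determinants in the summand of (C5) behaves as

$$
\frac{(z_2-z_1)(w_1-w_2)}{\chi^2}\,DD'\,\nu_\rho(\gamma_1)\,\nu_\rho(\gamma_2).
$$

The two central sites contribute $\chi^2$ to the Bernoulli weights, and the prefactor in (C5) tends to $\chi^{-2}$. The Cauchy determinant on the left of (C5) equals $(z_2-z_1)(w_1-w_2)/s_{22}$. Hence $\Xi=W_LW_R/\chi^2$.

By Appendix A, the terms of $s_{22}$ containing $\pi_1$ give total $s$-derivatives, and $[\pi_2^2]_s=2F'$. So $\int[s_{22}]_s\,ds=\tfrac12$, and

$$
\mathcal S(\Theta)=\tfrac12\chi\epsilon^3\,\Xi+O(\epsilon^4).
$$

This is (26). For empty $\omega_L$ and $\omega_R$ it reproduces the hydrodynamic gradient $-\partial_x\rho=1/(|j''|t)$.

Let $Q_k$ be the probability that $D_1,\dots,D_k>0$ for independent Bernoulli sequences $\omega,\omega'$. Conditioning on the first $r-1$ steps shows that the $r$th site has density $\rho-\chi Q_{r-1}$ under $W_L$. For fixed $r\ge1$ we conclude that

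$$
\text{Cov}(\eta_x,\eta_{x+r+1})-\text{Cov}(\eta_x,\eta_{x+r})=\frac{\chi\,Q_{r-1}}{|j''|\,t}+O(t^{-4/3}). \tag{28}
$$

The reflection principle gives $Q_k\sim(\pi\chi k)^{-1/2}$. The coefficient of $1/t$ in the pair correlation therefore grows like $2\sqrt{\chi r/\pi}/|j''|$.

## 4. Conclusions

For the step initial state, the random matrix distribution of a single current determines all equal-time joint distributions through a linear recursion. This holds at every finite time, for the fragmentation process and for the TASEP.

The same representation gives the approach to local equilibrium to all orders. The first correction depends on the model only through $j(\rho)$, and its amplitude is the Tracy–Widom mean. The ordering of the particles enters one order later and produces correlations that grow as the square root of the distance.

Our asymptotic statements concern fixed windows inside the fan. Windows that grow with $t$, the edges of the fan and partially asymmetric hopping are not covered.

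## Appendix A: Airy averages

Let $Z$ run upwards along the rays $\arg Z=\pm\pi/3$, with the tip replaced by a segment on $\text{Re}\,Z=1$. Let $W$ run upwards along the mirror image of this contour in the imaginary axis. For a polynomial $Q$ in the variables $\pi_k=\sum_i(Z_i^k-W_i^k)$ define

$$
[Q]_s=\sum_{r\ge0}\frac{(-1)^r}{(r!)^2}\int d^rZ\,d^rW\,\prod_{i=1}^r\frac{e^{Z_i^3/3-sZ_i}}{e^{W_i^3/3-sW_i}}\;\det\Big[\frac1{Z_i-W_l}\Big]^2Q. \tag{A1}
$$

The series converges absolutely by Hadamard's inequality. For $Q=1$ it is the Fredholm series of the Airy kernel $\mathcal K_{\rm Ai}$ on $(s,\infty)$, so $[1]_s=F(s)$. Clearly $\partial_s[Q]_s=-[\pi_1Q]_s$.

For $k\ge-1$, insert $\sum_i(\partial_{Z_i}Z_i^{k+1}+\partial_{W_i}W_i^{k+1})$ in front of the integrand. The integral of this total derivative vanishes. By Cauchy's product formula, the squared determinant contributes $\sum_{l=0}^k\pi_l\pi_{k-l}-(k+1)\sum_i(Z_i^k+W_i^k)$, where $\pi_0=0$. The last term cancels the derivative of the factors $Z_i^{k+1}$ and $W_i^{k+1}$. We obtain Virasoro identities, of the type known from [21]:

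$$
\Big[\Big(\pi_{k+3}-s\pi_{k+1}+\sum_{l=0}^k\pi_l\pi_{k-l}+\sum_{l\ge1}l\,\pi_{l+k}\frac{\partial}{\partial\pi_l}\Big)Q\Big]_s=0. \tag{A2}
$$

They replace any monomial containing some $\pi_l$, $l\ge2$, by terms of lower degree, and they create no constant term. So if $Q$ has no constant term, $[Q]_s$ is a finite sum of terms $s^aF^{(b)}(s)$ with $b\ge1$. Reductions of this kind were observed in [9,22]. In particular

$$
[\pi_2]_s=0,\qquad[\pi_3]_s=-sF',\qquad[\pi_2^2]_s=2F',\qquad[\pi_2\pi_4]_s=4sF'. \tag{A3}
$$

We also use the standard tail bounds that follow from the Painlevé II representation [4]. As $s\to-\infty$, $F$ and all its derivatives are $O(e^{-c_0|s|^3})$ for some $c_0>0$. As $s\to+\infty$, $1-F$ and all its derivatives are $O(e^{-c_0s^{3/2}})$.

## Appendix B: Expansion of $\langle\Theta\rangle$

Let $\psi(u)=\exp\sum_{k\le d}\theta_ku^k$ with complex $|\theta_k|\le1$. It suffices to prove (19) for $\mathcal D=\langle R_{a,b}\prod_i\psi(u_i)\rangle$, uniformly in $\theta$. Cauchy's formula in $\theta$ then gives all symbols.

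**Fredholm determinant.** The following step is a case of the identity of Baik, Liao and Liu, see [14]. Put $n'=n+b$ and $g(u)=\phi(u)\psi(u)(1-u)^{-m-a}$, so that $\mathcal D=\det[\oint g\,u^{i-l-1}du]_{i,l=1}^{n'}$.

Split the contour into loops around 0 and 1. The loop around 0 gives a unitriangular Toeplitz matrix $U$, whose inverse is the Toeplitz matrix of $1/g$. Hence $\mathcal D=\det(1+\mathcal K)$ on the loop around 1, with kernel

$$
\mathcal K(z,z')=g(z')\sum_{i,l}z^{-l}(U^{-1})_{li}\,z'^{\,i-1}.
$$

The sum is the Taylor polynomial of degree $n'-1$ of $y\mapsto1/((z-y)g(y))$, evaluated at $z'$. With $G(u)=g(u)u^{n'}$, Cauchy's formula for this polynomial gives

$$
\mathcal K(z,z')=\oint_0dw\,\frac{G(z')}{G(w)(z-w)(z'-w)}. \tag{B1}
$$

**Contours.** For $\psi=1$ and $a=b=0$, using (1),

$$
\frac{G'}G=\frac{n+xu-tj(u)}{u(1-u)}=t\,h'(u)+\frac{n-\bar J}{u(1-u)},\qquad h'(u)=\frac{C(u-\rho)^2}{u(1-u)(1-pu)}. \tag{B2}
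$$

Here $C>0$, and for the TASEP one sets $p=0$ in $h'$. In general $G$ has a further factor, which does not depend on $t$ and is analytic and nonzero near the contours.

On the half circles $u=\rho e^{\mathrm i\vartheta}$ and $u=1-(1-\rho)e^{-\mathrm i\vartheta}$, $0<\vartheta<\pi$, the derivative $\partial_\vartheta\text{Re}\,h$ equals $4C\sin^2(\vartheta/2)$ times, respectively,

$$
\rho\;\text{Im}\frac u{(1-u)(1-pu)}>0,\qquad (1-\rho)\;\text{Im}\frac{1-u}{u(1-pu)}<0.
$$

We take the first circle for $w$ and the second for $z$. Near $\rho$ the function $h(u)-h(\rho)$ is cubic with positive coefficient. So we may replace a small fixed piece of each circle by segments leaving $\rho$ at angles $\pm2\pi/3$ (for $w$) and $\pm\pi/3$ (for $z$), joined to the circle by short arcs centred at $\rho$.

Set $u=\rho+\epsilon Z$, cut off the tips as in Appendix A, and put $\mathcal G(Z)=G(\rho+\epsilon Z)/G(\rho)$. For large $t$ we have $\pm\text{Re}\,Z\ge1$ on the $z$ and $w$ contours respectively, and

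$$
|\mathcal G(Z)^{\pm1}|\le C_1\exp\big(-c_1|Z|^3+C_1|s||Z|\big) \tag{B3}
$$

with positive constants $c_1,C_1$.

The $z$ loop passes $\rho$ downwards, and reversing it changes the sign of $\mathcal K$. Using $(Z-W)^{-1}=\int_0^\infty e^{-y(Z-W)}dy$, we get $\mathcal D=\det(1-AB)$ on $L^2(0,\infty)$. Here $A$ and $B$ are the Hankel operators with kernels $A(y+y')$ and $B(y+y')$, where

$$
A(y)=\int dZ\,\mathcal G(Z)e^{-yZ},\qquad B(y)=\int dW\,\mathcal G(W)^{-1}e^{yW}.
$$

**Expansion.** Let $n\in I$. By (B3), the part $|Z|>\ln t$ contributes $O(t^{-\infty})e^{-y}$ to $A(y)$. On the remaining part we expand in $\epsilon$. For $\psi=1$ and $a=b=0$, (B2) gives

$$
\frac{d\ln\mathcal G}{dZ}=\frac{Z^2\big(1+\epsilon Zj'''/(3j'')+\dots\big)-s}{1+\epsilon Z\chi'/\chi-\epsilon^2Z^2/\chi}.
$$

So $\ln\mathcal G=Z^3/3-sZ+\epsilon(\alpha Z^4+\beta sZ^2)+\dots$. Summing the correction terms over the $Z_i$, minus the same over the $W_i$, defines $V$ in (19). The further factor in $G$ produces the Taylor series of the symbol.

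On the contour, $|e^{Z^3/3-sZ}|$ is bounded for $s\ge0$ and is $O(e^{O(|s|^{3/2})})$ for $s<0$. For $n\in I$ it is thus at most $t^{o(1)}$. Hence

$$
A(y)=\sum_{k<K}\epsilon^kA_k(y)+O(\epsilon^Kt^{o(1)}e^{-y}),\qquad A_k(y)=O(t^{o(1)}e^{-y}),\qquad A_0(y)=\text{Ai}(s+y),
$$

and likewise for $B$. These are Hilbert–Schmidt estimates. So $AB=\mathcal K_{\rm Ai}+E$, where $E$ has an expansion in trace norm that starts at order $\epsilon$, with coefficients of size $t^{o(1)}$.

Since $0\le\mathcal K_{\rm Ai}\le1$, Weyl's inequality for singular values gives

$$
|\det(1-\mathcal K_{\rm Ai}-E)|\le e^{\|E\|_1}.
$$

Cauchy's estimates for this entire function of $E$ show that $\mathcal D$ has an expansion in $\epsilon$ with remainder $O(\epsilon^Kt^{o(1)})$.

The Fredholm series of $\mathcal D$ is (A1) with $Q=1$ and with $\mathcal G(Z)$ in place of $e^{Z^3/3-sZ}$. Expanding it term by term identifies the coefficients with those of (19). They are bounded in $s$ by Appendix A. Going one order further therefore removes the factor $t^{o(1)}$ from the remainder.

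## Appendix C: $S$ functions

Let $H(y)=\prod_iy/(y-u_i)=\exp\sum_k\sigma_ky^{-k}/k$. By the residue theorem, the matrix $[\oint f_i(y)y^{-l}H(y)dy]$ is $[f_i(u_l)]$ times a matrix independent of the $f_i$. For $f_i=y^{i-1}$ it is unitriangular. So its determinant is $S_\mu$, and leading rows with $b_i=0$ can be omitted. Keeping the last $k$ rows and renumbering them,

$$
S_\mu=\det\Big[\oint dy\,y^{i-l-1}(1-y)^{b_i}H(y)\Big]_{i,l=1}^k. \tag{C1}
$$

This expresses $S_\mu$ through the $\sigma_k$ and the missing boxes alone. Below, $(m,n)$ is the bounding rectangle of $\mu$, so we may choose $k$ with $b_1=0$. In rank $r$ one has $H(y)=\prod_i(y-w_i)/(y-z_i)$.

**Reduction to rank one.** Let $E_w(y)$ be $1/(w-y)$ minus the unique combination of $f_1,\dots,f_k$ which makes it $O(y^k)$ at $y=0$. We claim the following form of Fay's identity:

$$
S_\mu\,\det\Big[\frac1{w_l-z_i}\Big]=\prod_i\Big(\frac{w_i}{z_i}\Big)^k\det\big[E_{w_l}(z_i)\big]. \tag{C2}
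$$

Apply $k+r$ functionals, namely the first $k$ Taylor coefficients at 0 and the values at the $z_i$, to the functions $f_1,\dots,f_k$ and $1/(w_l-y)$. The determinant of the resulting matrix is $\det[E_{w_l}(z_i)]$.

The $k$ functionals $f\mapsto\oint f\,y^{-l}H\,dy$ are independent combinations of these. They annihilate each $1/(w_i-y)$, because $H(w_i)=0$ and the integrand is $O(y^{-2})$. Completing them to a basis makes the matrix block triangular. Its determinant is therefore $S_\mu$ times a factor independent of the $b_i$. When all $b_i=0$ we have $S_\mu=1$ and $E_w(y)=(y/w)^k/(w-y)$. This fixes the factor and proves (C2).

Next, for $0<z<w<1$,

$$
E_w(z)=\frac{z^k}{w(1-z)}\sum_{\beta_1\le\dots\le\beta_k,\ \beta_i\le b_i}(1-w)^{-\beta_1}(1-z)^{\beta_k}, \tag{C3}
$$

where the $\beta_i$ are integers. For $k=1$ the right side is $1/(w-z)-1/w$. For $k>1$ the sum over $\beta_k$ gives the same expression with $k-1$, plus a multiple of $f_k(z)$. The right side is also $O(z^k)$. These properties characterize $E_w$.

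**Path representation.** A *height path* is a function $y\mapsto J(y)$ with steps $-1$ (particle) or $0$ (hole). Its coordinates at bond $y$ are $(y+J(y),J(y))$. Give a path $\gamma$ on a finite window, with left and right end coordinates $\gamma^-$ and $\gamma^+$, the weight $\varphi_z(\gamma^-)/\varphi_w(\gamma^+)$.

Adding a site on the left multiplies the weight by $z$ or $1-z$. Adding one on the right multiplies it by $w$ or $1-w$. The weights are thus consistent, and define a $\sigma$-finite measure $\mathbb Q_{z,w}$ on infinite paths. Related random walk representations occur in [6,7,14].

The event that $\lambda_{n-k+i}=m-\beta_i$ for $i=1,\dots,k$ is a single path, with $\gamma^-=(m-\beta_k,n)$ and $\gamma^+=(m-\beta_1,n-k)$. So (C3) states that

$$
\frac{\varphi_z(m,n)}{\varphi_w(m,n)}\Big(\frac wz\Big)^kE_w(z)=\frac{\mathbb Q_{z,w}[\lambda_i\ge\mu_i\text{ for all }i]}{w(1-z)}. \tag{C4}
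$$

Insert (C4) in (C2), for $0<z_i<w_l<1$, and use a window containing all bonds involved in the event. The Cauchy–Binet and Lindström–Gessel–Viennot formulas turn the determinant into a sum over non-intersecting paths $\gamma_1<\dots<\gamma_r$, all of which lie in the event. The event is increasing, so it is enough to require this of $\gamma_1$.

The result is linear in the indicator of the event, and hence extends to the signed sums of Sec. 3.3. Measuring coordinates from the base point $(x+n,n)$, we obtain

$$
\Theta^\omega\det\Big[\frac1{w_l-z_i}\Big]=\prod_i\frac1{w_i(1-z_i)}\sum_{\gamma_1<\dots<\gamma_r}\det\big[\varphi_{z_i}(\gamma_l^-)\big]\det\big[\varphi_{w_i}(\gamma_l^+)^{-1}\big]. \tag{C5}
$$

Here $\gamma_1$ is fixed to be the path with configuration $\omega$ which passes through the base point. For $r=1$ this is (20), because $1-q=(w-z)/(w(1-z))$.

## References

1. K. Johansson, Commun. Math. Phys. **209**, 437 (2000).
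2. A. Rákos and G. M. Schütz, J. Stat. Phys. **118**, 511 (2005), cond-mat/0405464.
3. V. B. Priezzhev, cond-mat/0211052.
4. C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).
5. A. Borodin and P. L. Ferrari, Electron. J. Probab. **13**, 1380 (2008).
6. K. Matetski, J. Quastel and D. Remenik, Acta Math. **227**, 115 (2021).
7. K. Matetski and D. Remenik, arXiv:2107.07984.
8. P. L. Ferrari and R. Frings, arXiv:1104.2129.
9. F. Bornemann, arXiv:2403.07628.
10. H. Rost, Z. Wahrsch. Verw. Gebiete **58**, 41 (1981).
11. M. Balázs, O. Busani and T. Seppäläinen, arXiv:2001.03961.
12. C. A. Tracy and H. Widom, arXiv:1707.04927 and arXiv:1711.08094.
13. G. M. Schütz, J. Stat. Phys. **88**, 427 (1997).
14. Z. Liu and T. Tripathi, arXiv:2604.24747.
15. K. Motegi and K. Sakai, J. Phys. A **46**, 355201 (2013).
16. K. Aomoto, SIAM J. Math. Anal. **18**, 545 (1987).
17. P. J. Forrester and E. M. Rains, arXiv:1011.1654.
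18. S.-S. Byun, C. Charlier, P. Moreillon and N. Simm, arXiv:2510.17470.
19. J. Krug and P. Meakin, J. Phys. A **23**, L987 (1990).
20. B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. **73**, 813 (1993); P. A. Ferrari, L. R. G. Fontes and Y. Kohayakawa, J. Stat. Phys. **76**, 1153 (1994).
21. M. Adler, T. Shiota and P. van Moerbeke, Phys. Lett. A **208**, 67 (1995).
22. G. Shinault and C. A. Tracy, J. Stat. Phys. **143**, 60 (2011).
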